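\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\p{\partial}
\def\na{\nabla}
\def\ld{\lambda}
\def\g{\gamma}
\def\oB{\overline{B}}
\def\oX{\overline{X}}
\def\opsi{\overline{\psi}}
\def\oj{\overline{j}}
\def\tB{\widetilde{B}}
\def\ddt{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Magnetic relaxation near stable 2D and 2.5D equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

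\begin{document}
\maketitle

\section*{Abstract}
We consider Moffatt's magnetic relaxation equation with Darcy's law in a periodic channel or a smooth bounded planar domain. Mohammadkhani and Nguyen proved relaxation for small $H^8$ perturbations of shear flows $\g(x_2)e_1$ with $\g'$ small compared to $\inf|\g|$. We prove exponential relaxation near every steady state whose zeros are nondegenerate centers and at which the second variation of the energy is positive. The data need only be bounded in $H^3$ and close to the steady state in $L^2$. Conversely, the condition on the zeros and nonnegativity of the second variation are necessary. In particular, all data near a shear flow relax to shear flows if and only if $\g$ has no zero. We also obtain relaxation for the fully coupled 2.5D system, with a vertical component of any size.

\tableofcontents

\section{Introduction}
Moffatt \cite{Moffatt85,Moffatt21} proposed to construct steady Euler flows of prescribed topology by letting a magnetic field lose energy while its lines stay frozen in a fluid; see also \cite{ArnoldKhesin}. When the fluid obeys Darcy's law, this leads to the magnetic relaxation equation (MRE)
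\begin{equation}\label{MRE}
\begin{aligned}
\p_tB+u\cdot\na B&=B\cdot\na u, & u&=B\cdot\na B+\na p &&\text{in }\Omega,\\
\dv B&=\dv u=0\ \text{ in }\Omega, & B\cdot n&=u\cdot n=0&&\text{on }\p\Omega.
\end{aligned}
\end{equation}
If $Z_t$ is the particle-trajectory map of $u$, then regular solutions satisfy
\begin{equation}\label{Cauchy}
B(t)\circ Z_t=(\na Z_t)B_0,\qquad \frac12\ddt\|B\|_{L^2}^2=-\|u\|_{L^2}^2.
\end{equation}
So the topology of the field lines is preserved, and the energy decreases unless $u=0$, that is, unless $B$ is a steady Euler flow. The relaxation problem asks whether $B(t)$ exists globally and converges strongly to such a steady state.

We first recall what is known. Brenier \cite{Brenier} constructed global dissipative solutions in 2D. Beekie, Friedlander and Vicol \cite{BFV} proved local well-posedness in $H^s(\T^d)$, $s>1+\frac d2$, and global well-posedness when Darcy's law is replaced by a sufficiently smoothing law; see also \cite{Tan}. They also proved relaxation near $B=e_1$ on $\T^2$ for a class of small perturbations in $H^{13}$. Constant Diophantine fields on tori were treated by Dai, Lai and Zhang; see the account in \cite{FGZ}.

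The result closest to ours is due to Mohammadkhani and Nguyen \cite[Theorem 2.3]{MN}. In the channel $\T\times(-1,1)$, they proved relaxation for small $H^m$ perturbations, $m\ge8$, of shear flows $\g(x_2)e_1$ such that
\begin{equation}\label{MNcond}
c_0:=\inf|\g|>0,\qquad \|\g'\|_{W^{m,\infty}}\le c_0/C_m.
\end{equation}
There are two related recent results for the viscous non-resistive MHD system. Cai, Han and Zhao \cite{CHZ} proved stability, with algebraic decay, of non-vanishing shear fields on $\T\times\R$ and $\T^2$ with no smallness of the shear. Ciampa and Luc\`a \cite{CL} constructed families of solutions which converge to a given small equilibrium on $\T^3$. We know of no earlier relaxation theorem for \eqref{MRE} near general shear flows, or near planar steady states with curved field lines.

Our main result treats general planar steady states. The precise statements are Theorems \ref{theo:main}, \ref{theo:nec} and \ref{theo:shear}.

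\begin{theo}[Informal version]\label{theo:intro}
Let $\Omega$ be the periodic channel or a smooth bounded planar domain, and let $\oB\not\equiv0$ be a steady state.

(i) Suppose that the zeros of $\oB$, if any, are nondegenerate centers, and that the second variation of the energy under area-preserving deformations is positive. Then all data bounded in $H^3$ and close enough to $\oB$ in $L^2$ relax exponentially fast to a steady state with the same topology. Smooth data converge in $C^\infty$.

(ii) Conversely, if $\oB$ is smooth and the velocity decays exponentially, uniformly for data near $\oB$, then all zeros of $\oB$ are nondegenerate centers and the second variation is nonnegative.

(iii) In the channel, all data near $\g(x_2)e_1$ relax to shear flows if and only if $\g$ has no zero in $[-1,1]$. In that case, every exponential rate below $c_0^2$ is attained in $L^2$.
\end{theo}

Thus the second condition in \eqref{MNcond} can be removed and the first cannot. The regularity drops from $H^8$ to $H^3$, and the perturbation need not be small in $H^3$. Part (i) also covers all circular flows with non-vanishing angular velocity in a disk or an annulus. It provides examples in every doubly connected domain and every uniformly convex domain (Section \ref{sec:ex}).

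As in \cite{BFV,MN}, we balance decay in a low norm against growth in a high norm. Those papers split $B$ into its mean in $x_1$ and a remainder, following \cite{Elgindi}. We obtain both estimates differently.

For the decay, we differentiate the energy twice in time. This device was used by Park \cite{Park} for the porous media equation. Here it produces the quadratic form of the classical energy principle \cite{BFKK,Moffatt86}. We show that this form is coercive on the actual velocity by averaging along the moving field lines.

For the growth, we use that the flow of a field with bounded periods has zero Lyapunov exponents. This gives a weighted $H^m$ norm whose growth rate is as small as we wish, however large $\na\oB$ is. The weight is an adapted metric in the sense of dynamical systems \cite{Mather}. The link between Lyapunov exponents and high-frequency growth is familiar from the linearized Euler equations \cite{Vishik}.

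Finally, we consider 2.5D flows, whose vertical component solves $\p_tg+u\cdot\na g=(B\cdot\na)^2g$. In \cite[Section 3]{MN} this equation was studied for steady $B$, and the time-dependent case was left open. Theorem \ref{theo:25} settles it for all the solutions in Theorem \ref{theo:intro} (i).

\section{Steady states in 2D domains}
Throughout, $\Omega$ is $\T\times(-1,1)$, with $\T=\R/2\pi\mathbb Z$, or a bounded connected open subset of $\R^2$ with smooth boundary. We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, and $m$ is always an integer. The subscript $\sigma$ indicates divergence-free fields tangent to $\p\Omega$, and $\PP$ is the Leray projection. We set
\[
v^\perp=(-v_2,v_1),\qquad [v,w]=v\cdot\na w-w\cdot\na v,\qquad X=B\cdot\na,\qquad D_t=\p_t+u\cdot\na.
\]
Every field in $L^2_\sigma$ has a stream function, constant on each component of $\p\Omega$. Let $B=\na^\perp\psi$, $j=\curl B=\Delta\psi$ and $v=\na^\perp\chi$. Then
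\[
[B,v]=\na^\perp\phi_v,\qquad\phi_v:=-v\cdot\na\psi=X\chi,
\]
and $\phi_v=0$ on $\p\Omega$ for regular $v$. Since $XB=\frac12\na|B|^2-j\na\psi$, the system \eqref{MRE} reads
\begin{equation}\label{MRE2}
\p_tB=[B,u],\qquad u=\PP(XB)=-\PP(j\na\psi).
\end{equation}
A \emph{solution} on $[0,T]$ is required to satisfy $B\in L^\infty(0,T;H^3_\sigma)$ and $u\in L^2(0,T;H^3)$. A \emph{steady state} is a field with $\PP(XB)=0$. Objects attached to $\oB$ carry a bar.

\begin{defi}
A field $B\in C^1_\sigma(\overline\Omega)$ belongs to the class $\cE$ if $\det\na B>0$ at every zero of $B$ in $\overline\Omega$.
\end{defi}

This class is open in $C^1_\sigma$. At a zero on $\p\Omega$, the tangent vector is an eigenvector of the trace-free matrix $\na B$, so $\det\na B\le0$. Hence fields in $\cE$ do not vanish on $\p\Omega$.

\begin{defi}
For $B\in C^1_\sigma$ and $v\in L^2_\sigma$ with $\phi_v\in H^1_0(\Omega)$, let
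\[
Q_B(v)=\int_\Omega|\na\phi_v|^2+j\,v\cdot\na\phi_v.
\]
A steady state $\oB$ is \emph{strictly stable} if $Q_{\oB}(v)>0$ for all such $v$ with $\phi_v\ne0$.
\end{defi}

For smooth fields, $Q_B(v)$ is the second derivative of $\frac12\|B\|_0^2$ when $B$ is transported by the flow of $v$. The directions with $\phi_v=0$ do not move $B$. We can now state the main theorem.

\begin{theo}\label{theo:main}
Let $\oB\in H^3_\sigma\cap\cE$ be a strictly stable steady state. There exists $\ld>0$ with the following properties.

(i) For every $R>0$ there exist $\eps,C>0$ such that if
\[
B_0\in H^3_\sigma,\qquad\|B_0\|_3\le R,\qquad\|B_0-\oB\|_0\le\eps,
\]
then \eqref{MRE} has a unique global solution, and there is a steady state $B_\infty\in\cE$ with
\begin{equation}\label{main:0}
\|u(t)\|_0+\|B(t)-B_\infty\|_0\le Ce^{-\ld t}\|B_0-\oB\|_1.
\end{equation}
The maps $Z_t$ converge in $C^1$ to an area-preserving diffeomorphism $Z_\infty$, and $B_\infty\circ Z_\infty=(\na Z_\infty)B_0$.

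(ii) Let $m\ge3$, $0\le s<m$ and $0<\delta<\ld_s:=\ld(1-\frac sm)$. If $B_0$ is as in (i) and belongs to $H^m$, then for some $C'=C'(B_0,m,s,\delta)$,
\begin{equation}\label{main:m}
\|B(t)\|_m+\|u\|_{L^2(0,t;H^m)}\le C'e^{\delta t},\qquad\|B(t)-B_\infty\|_s\le C'e^{-(\ld_s-\delta)t}.
\end{equation}

(iii) Let $m,s,\delta$ be as in (ii), and assume $\oB\in H^{m+1}$. There exist $\eps',C>0$ such that if $b_0=B_0-\oB\in H^m_\sigma$ and $\|b_0\|_m\le\eps'$, then
\begin{equation}\label{main:lin}
\|B(t)-\oB\|_m\le Ce^{\delta t}\|b_0\|_m,\qquad\|B(t)-B_\infty\|_s\le Ce^{-(\ld_s-\delta)t}\|b_0\|_m.
\end{equation}
In particular, $\sup_{t\ge0}\|B(t)-\oB\|_s\le C\|b_0\|_m$.
\end{theo}

The hypotheses are close to necessary.

\begin{theo}\label{theo:nec}
Let $\oB\in C^\infty_\sigma$ be a nonzero steady state. Suppose there are $m\ge3$ and $\eps,\ld,C>0$ such that every $B_0\in C^\infty_\sigma$ with $\|B_0-\oB\|_m\le\eps$ generates a global solution with $\|u(t)\|_0\le Ce^{-\ld t}\|B_0-\oB\|_m$. Then $\oB\in\cE$, and $Q_{\oB}\ge0$ on $C^\infty_\sigma$.
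\end{theo}

\begin{rema}
1. We do not treat the borderline case where $Q_{\oB}$ is nonnegative but $\oB$ is not strictly stable. Nor do we prove convergence at the endpoint $s=m$.

2. By Theorem \ref{theo:main}, every field near $\oB$ is carried to a steady Euler flow by an area-preserving diffeomorphism. Choffrut and \v Sver\'ak \cite{CS} obtained a static analogue, for rearrangements of the vorticity in annular domains, by the Nash--Moser method.
\end{rema}

We will freely use interpolation, the embeddings $H^{1/2}\subset L^4$ and $H^{5/2}\subset C^{1,1/2}$, Moser's inequality
\begin{equation}\label{Moser}
\|\p^\alpha f\,\p^{\alpha'}h\|_0\le C\big(\|f\|_{L^\infty}\|h\|_k+\|f\|_k\|h\|_{L^\infty}\big),\qquad|\alpha|+|\alpha'|\le k,
\end{equation}
and the div-curl estimate \cite{BB}
\begin{equation}\label{divcurl}
\|z\|_m\le C\big(\|\dv z\|_{m-1}+\|\curl z\|_{m-1}+\|z\cdot n\|_{H^{m-1/2}(\p\Omega)}+\|z\|_0\big).
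\end{equation}
The symbol $*$ denotes multilinear expressions with fixed smooth coefficients.

\subsection{Local well-posedness}
Let $K\omega$ be the unique field in $H^1_\sigma$ with curl $\omega$ and zero circulation along all components of $\p\Omega$ except a fixed one. Then $\|K\omega\|_{k+1}\le C\|\omega\|_k$ for $k\ge0$. On $\p\Omega$, the tangential component of $XB+\na p$ is the tangential derivative of $\frac12|B|^2+p$. So all its circulations vanish, and
\begin{equation}\label{uK}
\PP(XB)=K(Xj).
\end{equation}

\begin{prop}\label{prop:local}
For $B_0\in H^3_\sigma$, \eqref{MRE} has a unique solution on an interval $[0,T]$, with $T$ depending only on $\|B_0\|_3$. If $B_0$ is smooth, the solution is smooth as long as it exists. In that case, let $\tB$ be a smooth steady state, possibly zero, and set $b=B-\tB$ and $y_m=\|b\|_0^2+\|\curl b\|_{m-1}^2\simeq\|b\|_m^2$. Then for $m\ge3$,
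\begin{equation}\label{rough}
y_m'+c\|u\|_m^2\le C\big(1+\|B\|_3^2+\|u\|_3\big)y_m.
\end{equation}
\end{prop}

\begin{proof}
\emph{Uniqueness.} For two solutions, $b=B-B'$ and $v=u-u'$ satisfy $D_tb=Xv+b\cdot\na u'-v\cdot\na B'$ and $v=\PP(Xb+b\cdot\na B')$. Since $X$ is skew-symmetric in $L^2$,
\begin{equation}\label{L2stab}
\frac12\ddt\|b\|_0^2+\|v\|_0^2\le2\|\na B'\|_{L^\infty}\|v\|_0\|b\|_0+\|\na u'\|_{L^\infty}\|b\|_0^2.
\end{equation}
Uniqueness follows from Young's and Gr\"onwall's inequalities.

\emph{The a priori estimate.} Let $b=B-\tB$, $\zeta=\curl b$, $\omega=\curl u$ and $\tilde j=\curl\tB$. Then
\[
D_t\zeta=X\omega+\na B*\na u-u\cdot\na\tilde j,\qquad\omega=X\zeta+b\cdot\na\tilde j.
\]
Pair the first equation with $\zeta$ in $H^{m-1}$ and move $X$ from $\omega$ to $\zeta$. Bounding the commutators by \eqref{Moser}, with $\|B\|_m\le C+\|b\|_m$, we get
\[
\frac12\ddt\|\zeta\|_{m-1}^2+\langle\omega,X\zeta\rangle_{H^{m-1}}\le C(1+\|B\|_3)\|u\|_m\|b\|_m+C\|u\|_3\|b\|_m^2.
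\]
Now insert the second equation. Since $\|u\|_m\le C\|\omega\|_{m-1}$ by \eqref{uK}, adding \eqref{L2stab} gives \eqref{rough}.

\emph{Existence.} Fix $m\ge3$ and $B_0\in H^m_\sigma$. We use a special basis in the manner of Temam \cite{Temam}. Consider the problem $\langle e,f\rangle_{H^{m-1}}=\nu\langle e,f\rangle_{L^2}$ for all $f\in H^{m-1}(\Omega)$. Its eigenfunctions are smooth on $\overline\Omega$ by elliptic regularity. The projection $P_N$ onto the first $N$ of them is orthogonal in both $L^2$ and $H^{m-1}$. We solve
\[
\p_tB_N=[B_N,u_N],\qquad u_N=KP_N(X_Nj_N),
\]
with smooth data converging to $B_0$ in $H^m$. The velocity lies in a finite-dimensional space of smooth fields, and it determines $B_N$ by the first formula in \eqref{Cauchy}. A contraction argument for $u_N$ thus gives a smooth solution, which persists while $\int\|u_N\|_m\,dt$ is finite.

We have $\langle\omega_N,X_Nj_N\rangle_{H^{m-1}}=\|\omega_N\|_{m-1}^2$ and $\ddt\|B_N\|_0^2\le2\|\na u_N\|_{L^\infty}\|B_N\|_0^2$. So \eqref{rough} holds with $\tB=0$, uniformly in $N$, and it implies $y_m'+\frac c2\|u_N\|_m^2\le C(1+y_m)^2$. On a time interval depending only on $\|B_0\|_m$, a subsequence of $B_N$ therefore converges in $C_tH^s$ for all $s<m$. Then $\omega_N\to Xj$ in $C_tL^2$, and the limit is a solution.

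If $m\ge4$, then $B_N\to B$ in $C_tH^3$ and $u_N\to u$ in $L^2_tH^3$. Hence
\[
y_m(t)\le y_m(0)\exp\Big(C\int_0^t1+\|B\|_3^2+\|u\|_3\Big).
\]
By uniqueness this bound can be iterated, so $H^m$ regularity persists as long as the $H^3$ solution exists.
\end{proof}

\subsection{Averaging along field lines}
Let $\Phi_\tau$, $\tau\in\R$, denote the flow of a time-independent field $B\in C^1_\sigma$. It preserves area.

\begin{lemm}\label{lemm:period}
Every $B_*\in\cE$ has a neighborhood in $C^1_\sigma$ on which the following holds with uniform constants $L$ and $C$. Every non-stationary orbit of $B$ is periodic with period at most $L$, and
\begin{equation}\label{lingrowth}
\|\na\Phi_\tau\|_{L^\infty}\le C(1+|\tau|).
\end{equation}
\end{lemm}

\begin{proof}
The zeros of $B\in\cE$ are strict local extrema of $\psi$, so they are isolated points of their level sets. Every other component of a level set is a regular closed curve, and hence a periodic orbit.

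Suppose that $B_k\to B_*$ in $C^1$, $x_k\to x$, and the least period of $x_k$ under $B_k$ tends to infinity.

If $B_*(x)\ne0$, let $T$ be the period of $x$. Take a short transversal through $x$ on which $\psi_k$ is strictly monotone for large $k$. The orbit of $x_k$ meets it at times $o(1)$ and $T+o(1)$. The two points coincide because $\psi_k$ is conserved, a contradiction.

If $B_*(x)=0$, then $\psi_k$ has a critical point $z_k\to x$, and $|(y-z_k)\cdot\na\psi_k(y)|\ge c|y-z_k|^2$ in a fixed ball around $x$. So in this ball $\psi_k$ is strictly monotone on rays from $z_k$, and orbits turn around $z_k$ with angular speed at least $c$. For large $k$, the orbit of $x_k$ stays in the ball up to time $2\pi/c$, and so it closes by then. This is again a contradiction, and the bound $L$ follows.

Now let $x$ have period $T\le L$ and set $M=\na\Phi_T(x)$. Then $\det M=1$ and $MB(x)=B(x)$, so $(M-I)^2=0$. Also $|M-I|\le e^{T\|\na B\|_{L^\infty}}-1\le CT$. For $\tau=kT+r$ with $k\in\mathbb Z$ and $0\le r<T$,
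\[
\na\Phi_\tau(x)=\na\Phi_r(x)\big(I+k(M-I)\big).
\]
This gives \eqref{lingrowth} away from the finitely many zeros, and everywhere by continuity.
\end{proof}

For $f\in C(\overline\Omega)$, let $\Pi f(x)$ be the time average of $f$ over the orbit of $x$.

\begin{lemm}\label{lemm:avg}
Let $B$ be as in Lemma \ref{lemm:period} and $f\in C^1(\overline\Omega)$. Then $\Pi f\in C^1(\overline\Omega)$, $X\Pi f=\Pi Xf=0$, and
\begin{equation}\label{Wirt}
\|f-\Pi f\|_0\le\frac L{2\pi}\|Xf\|_0.
\end{equation}
If moreover $Xf\in C^1(\overline\Omega)$, then with a uniform constant,
\begin{equation}\label{H1Poin}
\|\na(f-\Pi f)\|_0\le C\|\na Xf\|_0.
\end{equation}
\end{lemm}

\begin{proof}
Choose a real Schwartz function $\rho$ with $\int\rho=1$ and Fourier transform supported in $(-\frac{2\pi}L,\frac{2\pi}L)$. The nonzero frequencies of the periodic function $\tau\mapsto f(\Phi_\tau(x))$ lie outside this interval. Hence
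\[
\Pi f=\int_\R\rho(\tau)f\circ\Phi_\tau\,d\tau,\qquad f-\Pi f=-\int_\R\rho(\tau)\int_0^\tau(Xf)\circ\Phi_r\,dr\,d\tau.
\]
With \eqref{lingrowth}, these formulas give $\Pi f\in C^1$ and \eqref{H1Poin}. The first also shows that $\Pi$ preserves integrals over $\Omega$. Wirtinger's inequality on each orbit reads $\Pi|f-\Pi f|^2\le(\frac L{2\pi})^2\Pi|Xf|^2$, and integrating it gives \eqref{Wirt}. The identities $X\Pi f=\Pi Xf=0$ follow from the definition of $\Pi$.
\end{proof}

An inequality of the type \eqref{Wirt} appears in \cite[Section 3]{MN}. It is \eqref{H1Poin} that controls the velocity.

\subsection{Decay of the velocity in $L^2$}
For a smooth solution, \eqref{MRE2} gives $\p_tu=-\PP(\Delta\phi_u\na\psi+j\na\phi_u)$. Pairing with $u$, we find
\begin{equation}\label{second}
\frac12\ddt\|u\|_0^2=-Q_B(u).
\end{equation}

\begin{prop}\label{prop:coercive}
Let $\oB$ be as in Theorem \ref{theo:main}. There exist $\ld,c,\eta_0>0$ such that for all $B\in C^\infty_\sigma$ with $\|B-\oB\|_{5/2}\le\eta_0$, the field $u=\PP(XB)$ satisfies
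\begin{equation}\label{coercive}
Q_B(u)\ge\ld\|u\|_0^2+c\|[B,u]\|_0^2.
\end{equation}
\end{prop}

\begin{proof}
Write $u=\na^\perp\chi$. The function $\Pi\chi$ is constant on each boundary component, so $\na^\perp\Pi\chi\in L^2_\sigma$. Thus
\[
\int_\Omega u\cdot\na^\perp\Pi\chi=-\int_\Omega j\na\psi\cdot\na^\perp\Pi\chi=\int_\Omega j\,X\Pi\chi=0.
\]
By this orthogonality and \eqref{H1Poin},
\begin{equation}\label{ucontrol}
\|u\|_0\le\|\na(\chi-\Pi\chi)\|_0\le C\|\na\phi_u\|_0=C\|[B,u]\|_0.
\end{equation}
It therefore suffices to show that $Q_B(u)\ge c\|\na\phi_u\|_0^2$ for $B$ near $\oB$.

If this fails, there are $B_k\to\oB$ in $C^1$ and multiples $v_k$ of the corresponding velocities such that $\phi_k=-v_k\cdot\na\psi_k$ satisfies $\|\na\phi_k\|_0=1$ and $\limsup Q_{B_k}(v_k)\le0$. By \eqref{ucontrol}, along a subsequence $v_k\rightharpoonup v$ in $L^2_\sigma$, $\phi_k\rightharpoonup\phi$ in $H^1_0$, and $\phi_k\to\phi$ in $L^2$. Clearly $\phi=-v\cdot\na\opsi$. For $h\in C^1(\overline\Omega)$,
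\[
\int h\,v_k\cdot\na\phi_k=-\int\phi_k\,v_k\cdot\na h\longrightarrow\int h\,v\cdot\na\phi.
\]
Since $v_k\cdot\na\phi_k$ is bounded in $L^1$ and $j_k\to\oj$ uniformly, we deduce that $1+\int\oj\,v\cdot\na\phi\le0$. Hence $\phi\ne0$. As $\|\na\phi\|_0\le1$, we also get $Q_{\oB}(v)\le0$, contrary to strict stability.
\end{proof}

\subsection{Slow growth of Sobolev norms}
We view $\na^mf$ as a covariant $m$-tensor. On such tensors define
\[
(\Lambda_BS)_{i_1\dots i_m}=\sum_{l=1}^m\sum_{k=1}^2\p_{i_l}B_k\,S_{i_1\dots i_{l-1}k\,i_{l+1}\dots i_m}.
\]
Leibniz's rule gives
\begin{equation}\label{Leibniz}
\na^mXf=(X+\Lambda_B)\na^mf+\sum_{i=2}^m\na^iB*\na^{m+1-i}f.
\end{equation}
For a field $G(x)$ of symmetric positive definite matrices acting on $m$-tensors, let $\langle S,S'\rangle_G=\int_\Omega GS\cdot S'$. The next lemma makes $X+\Lambda_B$ almost skew-symmetric.

\begin{lemm}[Adapted norm]\label{lemm:G}
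Let $B_*\in\cE$, $m\ge1$ and $\delta>0$. There exist $\eta>0$ and a positive definite $G\in C^\infty(\overline\Omega)$ such that for all $B\in C^1_\sigma$ with $\|B-B_*\|_{C^1}\le\eta$ and all $S,S'\in H^1$,
\begin{equation}\label{skew}
\big|\langle(X+\Lambda_B)S,S'\rangle_G+\langle S,(X+\Lambda_B)S'\rangle_G\big|\le\delta\|S\|_G\|S'\|_G.
\end{equation}
\end{lemm}

\begin{proof}
After an integration by parts, \eqref{skew} follows from the matrix inequality
\begin{equation}\label{matrix}
-\delta G\le XG-\Lambda_B^TG-G\Lambda_B\le\delta G.
\end{equation}
Let $\Phi_\tau$ be the flow of $B_*$ and $M_\tau=((\na\Phi_\tau)^{-T})^{\otimes m}$. Then $M_{\tau+r}=(M_\tau\circ\Phi_r)M_r$ and $\p_\tau M_\tau|_{\tau=0}=-\Lambda_{B_*}$. Since $\det\na\Phi_\tau=1$, \eqref{lingrowth} gives $|M_\tau|\le C(1+|\tau|)^m$. So
\[
G_0=\int_\R e^{-\delta|\tau|/2}M_\tau^TM_\tau\,d\tau
\]
is continuous and positive definite, and
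\[
M_r^T(G_0\circ\Phi_r)M_r=\int_\R e^{-\delta|\tau-r|/2}M_\tau^TM_\tau\,d\tau.
\]
Differentiate at $r=0$. We see that $G_0$ lies in the domain of the generator of the group $f\mapsto f\circ\Phi_r$ on $C(\overline\Omega)$. We also see that it satisfies \eqref{matrix} for $B=B_*$, with $\delta/2$ in place of $\delta$.

The subspace $C^1(\overline\Omega)$ is dense and invariant under the group, so it is a core for the generator. Hence $G_0$ can be approximated in the graph norm by smooth symmetric matrices. This gives a smooth $G$ satisfying \eqref{matrix} for $B_*$ with $3\delta/4$. For this $G$, \eqref{matrix} holds in a $C^1$ neighborhood of $B_*$.
\end{proof}

The weight $G$ destroys the orthogonality of $u$ to gradients. The next lemma shows that the error is of lower order.

\begin{lemm}\label{lemm:jac}
Let $B\in C^1_\sigma$ with $|B|\ge c>0$ on $\p\Omega$. For $a\in C^1(\overline\Omega)$, $f\in H^1$ and $h\in H^2$,
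\[
\Big|\int_\Omega a\,\na^\perp f\cdot\na h\Big|\le C\|a\|_{C^1}\|f\|_{3/4}\big(\|h\|_1+\|X\na h\|_0\big),
\]
where $C$ depends only on $\Omega$, $c$ and $\|B\|_{C^1}$.
\end{lemm}

\begin{proof}
The integral equals $-\int_\Omega f\,\na^\perp a\cdot\na h+\int_{\p\Omega}af\,n^\perp\cdot\na h$. On the boundary, $|n^\perp\cdot\na h|=|Xh|/|B|$. We conclude by the trace theorem and the bound $\|Xh\|_1\le C(\|h\|_1+\|X\na h\|_0)$.
\end{proof}

For a solution of \eqref{MRE} we set $\mu(t)=\|u(t)\|_{5/2}+\|u(t)\|_{5/2}^2$.

\begin{prop}[Slow growth]\label{prop:growth}
Let $B_*\in\cE$, $m\ge3$ and $\delta>0$. There exists $\eta=\eta(B_*,m,\delta)>0$ such that the following holds. Let $\tB\in H^{m+1}_\sigma$ be a steady state, possibly zero. Let $B$ be a smooth solution on $[t_0,t_1]$ with
\[
\sup_{[t_0,t_1]}\|B-B_*\|_{C^1}\le\eta,\qquad\sup_{[t_0,t_1]}\|B\|_{5/2}\le M,\qquad\int_{t_0}^{t_1}\mu\le1.
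\]
Then $b=B-\tB$ satisfies, for $t\in[t_0,t_1]$,
\begin{equation}\label{growth}
\|b(t)\|_m+\|u\|_{L^2(t_0,t;H^m)}\le Ce^{\delta(t-t_0)}\Big(\|b(t_0)\|_m+\sup_{[t_0,t_1]}\|b\|_0\Big),
\end{equation}
where $C=C(B_*,m,\delta,M,\|\tB\|_{m+1})$.
\end{prop}

\begin{proof}
We may assume $\delta\le\frac14$. Take $G$ and $\eta$ from Lemma \ref{lemm:G}, and decrease $\eta$ so that $|B|\ge c>0$ on $\p\Omega$. With $\pi$ the difference of the pressures of $B$ and $\tB$,
\begin{equation}\label{beq}
\p_tb=B\cdot\na u-u\cdot\na B,\qquad u=Xb+b\cdot\na\tB+\na\pi.
\end{equation}
We will often use that $\|B\|_m\le C+\|b\|_m$ and $\|b\|_{5/2}\le C\min\{1,\|b\|_m\}$.

\emph{Step 1: the top-order system.} Let $W=\na^mb$, $U=\na^mu$ and $Aw=w\cdot\na B$. The matrix $A$ acts on the vector index, while $G$ and $\Lambda_B$ act on the derivative indices. In particular $A$ commutes with $G$. We claim that
\begin{align}
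D_tW&=(X+\Lambda_B-A)U+R_1,&\|R_1\|_0&\le C\|u\|_{m-1/2}+C\|u\|_{5/2}\|b\|_m,\label{E1}\\
U&=(X+\Lambda_B+A)W+\na^m\na\pi+R_2,&\|R_2\|_0&\le C\|b\|_{m-1/2}.\label{E2}
\end{align}
Indeed, applying $\na^m$ to \eqref{beq} gives
\begin{align*}
R_1&=\sum_{i=2}^m\na^iB*\na^{m+1-i}u-u\cdot\na\na^m\tB,\\
R_2&=\sum_{i=2}^{m-1}\na^ib*\na^{m+1-i}b+\sum_{i=2}^{m+1}\na^i\tB*\na^{m+1-i}b.
\end{align*}
For $2\le i\le m-1$, the embedding $H^{1/2}\subset L^4$ and interpolation give
\begin{equation}\label{middle}
\|\na^if*\na^{m+1-i}h\|_0\le C\big(\|f\|_{5/2}\|h\|_{m-1/2}+\|f\|_{m-1/2}\|h\|_{5/2}\big).
\end{equation}
In the remaining terms we put the factor with at most one derivative in $L^\infty$. This proves the claim.

\emph{Step 2: the pressure.} Set $Y=\|u\|_m+(1+\|u\|_{5/2})\|b\|_m$. We show that
\begin{equation}\label{press}
\|\na\pi\|_m+\|XW\|_0+\|X\na^m\na\pi\|_0\le CY.
\end{equation}
Let $B^+=B+\tB$ and extend $n$ smoothly to $\overline\Omega$. Since $X(B\cdot n)=0$ on $\p\Omega$, we have $\Delta p=-\operatorname{tr}(\na B)^2$ and $\p_np=B\cdot Xn$. Subtracting the same identities for $\tB$ gives
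\[
\Delta\pi=\na b*\na B^+\ \text{ in }\Omega,\qquad\p_n\pi=b*B^+\ \text{ on }\p\Omega.
\]
For $s\in\{\frac52,m\}$, elliptic regularity, \eqref{beq} and $XB^+=Xb+2B\cdot\na\tB$ give in turn
\begin{equation}\label{press0}
\|\na\pi\|_s\le C\|b\|_s,\quad\|Xb\|_s\le C(\|u\|_s+\|b\|_s),\quad\|XB^+\|_s\le C(1+\|u\|_s+\|b\|_s).
\end{equation}
The field $z=X\na\pi$ belongs to $H^m$, because $b\in H^{m+1}$. As $X$ is tangent to $\p\Omega$, we may apply it to the boundary condition. Thus
\begin{align*}
\dv z&=\na Xb*\na B^++\na b*\na XB^++\na B*\na b*\na B^++\na B*\na^2\pi,\\
\curl z&=\na B*\na^2\pi,\\
z\cdot n&=Xb*B^++b*XB^++B*b*B^++B*\na\pi\quad\text{on }\p\Omega.
\end{align*}
By \eqref{Moser} and \eqref{press0}, the first two right-hand sides are bounded by $CY$ in $H^{m-1}(\Omega)$, and the third by $CY$ in $H^m(\Omega)$. So $\|z\|_m\le CY$ by \eqref{divcurl}. For $f=b$ and $f=\na\pi$, \eqref{Moser} also gives
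\[
\|X\na^mf-\na^mXf\|_0\le C(\|f\|_m+\|B\|_m\|f\|_{5/2})\le C\|b\|_m.
\]
This proves \eqref{press}.

\emph{Step 3: the energy estimate.} By \eqref{E1} and \eqref{skew},
\[
\frac12\ddt\|W\|_G^2\le-\langle U,(X+\Lambda_B+A^T)W\rangle_G+\delta\|U\|_G\|W\|_G+C\big(\|R_1\|_0+\|u\|_{L^\infty}\|W\|_0\big)\|W\|_0.
\]
Since $(A-A^T)w=jw^\perp$, \eqref{E2} shows that the first term on the right equals
\[
-\|U\|_G^2+\langle U,\na^m\na\pi\rangle_G+\langle U,jW^\perp\rangle_G+\langle U,R_2\rangle_G.
\]
Write $u=\na^\perp\chi$ and $b=\na^\perp\beta$, so that $b^\perp=-\na\beta$. The two middle terms add up to
\[
\sum_{I,J\in\{1,2\}^m}\int_\Omega G_{IJ}\,\na^\perp\p_I\chi\cdot\big(\na\p_J\pi-j\,\na\p_J\beta\big).
\]
The current $j$ is bounded in $C^{1/2}$. So for each $\kappa>0$ there is $j_\kappa$ with $\|j-j_\kappa\|_{L^\infty}\le\kappa$ and $\|j_\kappa\|_{C^1}\le C_\kappa$. By Lemma \ref{lemm:jac} and \eqref{press}, the sum is at most $\kappa\|U\|_G\|W\|_G+C_\kappa\|u\|_{m-1/4}Y$. Taking $\kappa=\delta$, we obtain
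\[
\frac12\ddt\|W\|_G^2+\|U\|_G^2\le2\delta\|U\|_G\|W\|_G+C\big(\|u\|_{m-1/4}+\|b\|_{m-1/2}\big)Y+C\mu\|b\|_m^2.
\]
Since $\|u\|_0\le C\|b\|_1$, interpolation gives, for every $\theta>0$,
\[
\|u\|_{m-1/4}+\|b\|_{m-1/2}\le\theta(\|U\|_G+\|W\|_G)+C_\theta\|b\|_0.
\]
Moreover $Y\le C\|U\|_G+C(1+\|u\|_{5/2})(\|W\|_G+\|b\|_0)$. Choose $\theta$ small and use Young's inequality, with $2\delta^2\le\delta/2$. We find
\[
\frac12\ddt\|W\|_G^2+\frac14\|U\|_G^2\le(\delta+C\mu)\|W\|_G^2+C(1+\mu)\|b\|_0^2.
\]
Since $\int\mu\le1$, Gr\"onwall's inequality yields \eqref{growth}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
Let $\ld,c,\eta_0$ be any positive constants for which \eqref{coercive} holds. Decrease $\eta_0$ so that $\|B-\oB\|_{5/2}\le\eta_0$ implies both $B\in\cE$ and $\|B-\oB\|_{C^1}\le\eta(\oB,3,\ld/11)$. Constants may depend on $R$.

\subsubsection{Closing the bootstrap}
Assume first that $B_0$ is smooth. By interpolation,
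\[
\|B_0-\oB\|_{5/2}\le C\eps^{1/6},\qquad\|u(0)\|_0\le C\|B_0-\oB\|_1\le C\eps^{2/3}.
\]
Let $[0,T)$ be the maximal interval on which the solution exists and
\begin{equation}\label{boot}
\|B(t)-\oB\|_{5/2}\le\eta_0,\qquad\int_0^t\mu\le1.
\end{equation}
For small $\eps$ we have $T>0$. By \eqref{second} and \eqref{coercive},
\[
\frac12\ddt\|u\|_0^2+\ld\|u\|_0^2+c\|\p_tB\|_0^2\le0.
\]
This gives the decay of $u$, and also $2c\int_t^T\|\p_tB\|_0^2\le\|u(t)\|_0^2$. Summing over unit time intervals, we get
\begin{equation}\label{low}
\|u(t)\|_0+\|B(t')-B(t)\|_0\le Ce^{-\ld t}\|u(0)\|_0,\qquad0\le t\le t'<T.
\end{equation}
Proposition \ref{prop:growth}, with $B_*=\oB$, $\tB=0$ and $m=3$, gives
\begin{equation}\label{high}
\|B(t)\|_3+\|u\|_{L^2(0,t;H^3)}\le Ce^{\ld t/11}.
\end{equation}
Let $I_k=[k,k+1]\cap[0,T)$ for $k=0,1,\dots$. We interpolate between \eqref{low} and \eqref{high}. Since $-\frac16+\frac56\cdot\frac1{11}=-\frac1{11}$,
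\begin{equation}\label{mid}
\sup_{t\in I_k}\|B(t)-B(k)\|_{5/2}+\|u\|_{L^2(I_k;H^{5/2})}\le C\eps^{1/9}e^{-\ld k/11}.
\end{equation}
Summing in $k$ shows that both quantities in \eqref{boot} are at most $C\eps^{1/9}$. For small $\eps$ this improves \eqref{boot}. By \eqref{high} and Proposition \ref{prop:local}, $T=\infty$.

\subsubsection{Relaxation in the infinite time limit}
Let $B_0\in H^m_\sigma$, $m\ge3$, satisfy the assumptions of (i). Choose $B_0^\ell\in C^\infty_\sigma$ converging to $B_0$ in $H^m$, and apply the above with $(2R,2\eps)$ in place of $(R,\eps)$. By \eqref{L2stab}, \eqref{high} and \eqref{mid}, the solutions $B^\ell$ converge in $H^{5/2}$, uniformly on $[0,\infty)$. The limit $B$ is a global solution satisfying \eqref{boot}--\eqref{mid}.

By \eqref{mid}, $B(t)$ converges in $H^{5/2}$ to some $B_\infty\in\cE$. This limit is steady because $u(t)\to0$, and \eqref{low} gives \eqref{main:0}.

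Since $u\in L^1(0,\infty;C^1)$ and $\p_t\na Z_t=(\na u\circ Z_t)\na Z_t$, the maps $Z_t$ are uniformly bi-Lipschitz and converge in $C^1$. Their limit is an area-preserving diffeomorphism, and the first identity in \eqref{Cauchy} passes to the limit. This proves (i).

\subsubsection{Higher norms}
For (ii), we adapt the norm to $B_\infty$. There is $t_0$ such that $\|B^\ell(t)-B_\infty\|_{C^1}\le\eta(B_\infty,m,\delta)$ for all $t\ge t_0$ and all large $\ell$. On $[0,t_0]$, \eqref{rough} and \eqref{high} bound $B^\ell$ in $L^\infty_tH^m$ and $u^\ell$ in $L^2_tH^m$. After time $t_0$ we use Proposition \ref{prop:growth} with $B_*=B_\infty$ and $\tB=0$. Letting $\ell\to\infty$ gives the first bound in \eqref{main:m}. Interpolating it with \eqref{low}, we get
\[
\sup_{t\in I_k}\|B(t)-B(k)\|_s\le C'e^{-(\ld_s-\delta)k}.
\]
The second bound follows by summation.

For (iii), take $R=\|\oB\|_3+1$. If $\eps'$ is small, \eqref{mid} gives $\|B^\ell(t)-\oB\|_{C^1}\le\eta(\oB,m,\delta)$ for all $t\ge0$ and large $\ell$. By \eqref{low}, $\sup_t\|B^\ell(t)-\oB\|_0\le C\|B_0^\ell-\oB\|_1$. Proposition \ref{prop:growth} with $B_*=\tB=\oB$ and $t_0=0$ then yields the first bound in \eqref{main:lin}. The second follows by interpolation as before. \qed

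\subsection{Proof of Theorem \ref{theo:nec}}
We write $Q=Q_{\oB}$.

\subsubsection{Linearization}
Let $b_0\in C^\infty_\sigma$, and let $B^a$ be the solution with datum $\oB+ab_0$. Apply \eqref{rough} with $\tB=\oB$, first for $m=3$ with a continuity argument and then for every $m$. As $a\to0$, it shows that $(B^a-\oB)/a$ is bounded in all Sobolev norms on bounded time intervals. A subsequence converges to a smooth solution of
\[
\p_tb=[\oB,v],\qquad v=\mathcal Vb:=\PP(\oX b+b\cdot\na\oB),\qquad b(0)=b_0,
\]
and $\|v(t)\|_0\le Ce^{-\ld t}\|b_0\|_m$. Thus $\p_tv=-\cH v$, where $\cH\xi=-\mathcal V[\oB,\xi]$. For $\xi,\xi'\in C^\infty_\sigma$,
\[
\langle\cH\xi,\xi'\rangle_{L^2}=\int_\Omega\na\phi_\xi\cdot\na\phi_{\xi'}+(\xi\cdot\na\opsi)(\xi'\cdot\na\oj).
\]
This form is symmetric, because $\oX\,\oj=0$ makes the two gradients parallel. Its quadratic form is $Q$.

If $\p_t\xi=-\cH\xi$, then $y=\|\xi\|_0^2$ satisfies $y'=-2Q(\xi)$ and $y''=4\|\cH\xi\|_0^2$. So $(y')^2\le yy''$, and $\log y$ is convex. For $\xi(0)\ne0$ it follows that
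\[
\|\xi(t)\|_0\ge\|\xi(0)\|_0\exp\big(-tQ(\xi(0))/\|\xi(0)\|_0^2\big).
\]
Taking $\xi=v$, we obtain
\begin{equation}\label{gap}
Q(\mathcal Vb_0)\ge\ld\|\mathcal Vb_0\|_0^2\qquad\text{for all }b_0\in C^\infty_\sigma.
\end{equation}
Next let $\xi_0\in C^\infty_\sigma$ and $b_0=[\oB,\xi_0]$. Then $\xi(t)=\xi_0+\int_0^tv$ solves $\p_t\xi=-\cH\xi$ and is bounded in $L^2$. Hence $Q(\xi_0)\ge0$.

\subsubsection{Localization on a field line}
Let $e\in C_c^\infty(\Omega\cap\{\oB\ne0\})$ and $f=|\oB|^{-2}\oX e$. Define
\[
b_N=\na^\perp\big(N^{-1}|\oB|^{-2}e\cos N\opsi\big),\qquad\xi_N=\na^\perp\big(N^{-1}f\cos N\opsi\big),\qquad r_N=\mathcal Vb_N-\xi_N.
\]
By polarizing \eqref{uK}, we have $r_N=K(\oX\curl b_N+b_N\cdot\na\oj-\curl\xi_N)$. The terms of order $N$ cancel. Thus $\curl r_N$ and $\oX\curl r_N$ are finite sums of terms $N^{-i}h\cos N\opsi$ and $N^{-i}h\sin N\opsi$, with $i\ge0$ and $h$ smooth and supported in $\operatorname{supp}e$. They tend weakly to zero in $L^2$.

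It follows that $r_N\rightharpoonup0$ in $H^1$. Since
\[
\curl[\oB,r_N]=\oX\curl r_N-r_N\cdot\na\oj+\na\oB*\na r_N,
\]
\eqref{divcurl} shows that also $[\oB,r_N]\rightharpoonup0$ in $H^1$. Both sequences therefore tend to zero in $L^2$. Moreover,
\[
\xi_N=-f\sin(N\opsi)\,\oB+O(N^{-1}),\qquad\na\phi_{\xi_N}=-(\oX f)\sin(N\opsi)\,\na\opsi+O(N^{-1}).
\]
Using $b_0=b_N$ in \eqref{gap} and letting $N\to\infty$, we find
\[
\int_\Omega|\oB|^2(\oX f)^2\ge\ld\int_\Omega|\oB|^2f^2.
\]

Let $\Gamma\subset\Omega$ be a periodic orbit, parametrized by the time $\tau$, and let $w=|\oB|^2$ on $\Gamma$. If $f\in C^\infty(\Gamma)$ and $\int_\Gamma wf\,d\tau=0$, we can solve $e'=wf$ on $\Gamma$ and extend $e$ with support in a thin neighborhood of $\Gamma$. There $dx=d\tau\,d\opsi$. Multiplying $e$ by functions of $\opsi$ which concentrate on $\Gamma$, we get
\[
\mathcal R(f):=\frac{\int_\Gamma w(f')^2\,d\tau}{\int_\Gamma wf^2\,d\tau}\ge\ld.
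\]
Any two-dimensional space contains a nonzero $f$ with $\int_\Gamma wf\,d\tau=0$. Hence:
\begin{equation}\label{two}
\text{no periodic orbit in $\Omega$ carries $f_1,f_2$ with disjoint supports and $\mathcal R(f_1),\mathcal R(f_2)<\ld$.}
\end{equation}

\subsubsection{Classification of the zeros}
By Sard's theorem, the periodic orbits in $\Omega$ are dense in $\{\oB\ne0\}$.

Suppose that $\oB$ has a degenerate zero. The set of degenerate zeros is closed and is not all of $\overline\Omega$. By connectedness, it contains a point $z$ in the closure of $\{\oB\ne0\}$. The matrix $A=\na\oB(z)$ satisfies $A^2=0$. Take periodic points $x_k\to z$ with $\oB(x_k)/|\oB(x_k)|\to d$. Since $\p_\tau(\oB\circ\Phi_\tau)=(\na\oB\,\oB)\circ\Phi_\tau$,
\[
\oB(\Phi_\tau(x_k))/|\oB(x_k)|\to d+\tau Ad\quad\text{locally uniformly in }\tau.
\]
The periods $T_k$ tend to infinity. Otherwise $T_k\to T<\infty$ along a subsequence, and the orbits shrink to $z$. The mean of $\oB$ over such an orbit is zero, so $d+\frac T2Ad=0$. This is impossible, as $A^2=0$ and $|d|=1$.

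Now take $f_{1,2}(\tau)=\vartheta(\pm\tau/r)$ with $0\ne\vartheta\in C_c^\infty((1,2))$. For the limiting weight $|d+\tau Ad|^2$, both quotients are $O(r^{-2})$. Choosing first $r$ and then $k$ large contradicts \eqref{two}.

Suppose next that $\oB$ has a saddle $z$. By the Morse lemma, the separatrices cut a neighborhood of $z$ in $\overline\Omega$ into four sectors, or into two if $z\in\p\Omega$. Take two sectors sharing a separatrix $\sigma_0$. Their other separatrices $\sigma_1,\sigma_2$ are both incoming or both outgoing, so they lie on different orbits. Hence one of them, say $\sigma_1$, is not on the orbit of $\sigma_0$.

The periodic orbits passing close to $z$ between $\sigma_0$ and $\sigma_1$ accumulate on both of these non-periodic orbits. On each of the two, consider $\vartheta(\tau/r)$, where now $\vartheta\in C_c^\infty((-1,1))$ equals $1$ near $0$. The weight is bounded and positive, so the quotient is $O(r^{-1})$. Fix $r$ large. The two supports are disjoint embedded arcs, so the two functions can be transferred to disjoint arcs of a nearby periodic orbit. This again contradicts \eqref{two}. Therefore $\oB\in\cE$. \qed

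\subsection{Examples}\label{sec:ex}
If $\oj\in C^1$, then with $\phi=\phi_v$,
\begin{equation}\label{Qsteady}
Q_{\oB}(v)=\int_\Omega|\na\phi|^2-\phi\,v\cdot\na\oj.
\end{equation}
Theorem \ref{theo:main} applies to each of the following steady states.

\begin{exam}[Circular flows]
Let $\Omega$ be a disk or an annulus centered at the origin. Let $\oB=\nu(r)x^\perp$ be smooth, with $\nu\ne0$ on $\overline\Omega$. Then $\oB\in\cE$. With $V=r\nu$, we have $\phi=-Vv_r$ and $\p_r\oj=V''+V'/r-V/r^2$. Since $\phi$ has zero mean on circles, $\int r^{-2}\phi^2\le\int r^{-2}|\p_\theta\phi|^2$. Thus
\[
Q_{\oB}(v)\ge\int_\Omega|\p_r\phi|^2+\frac{V''+V'/r}V\phi^2=\int_\Omega V^2|\p_r(\phi/V)|^2.
\]
In the disk, there is no contribution from $r=0$ because $\phi/r\in L^2$. As $\phi=0$ on $\p\Omega$, the last integral is positive unless $\phi=0$.
\end{exam}

\begin{exam}[Doubly connected domains]
Let $\opsi$ be harmonic, equal to $0$ and $1$ on the two boundary curves. A conformal map to an annulus shows that $\na\opsi\ne0$ on $\overline\Omega$. Since $\oj=0$, the field $\na^\perp\opsi$ is strictly stable.
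\end{exam}

\begin{exam}[Convex domains]
Let $\Omega$ be convex with boundary of positive curvature, and let $F\ge0$ be smooth. Let $\opsi>0$ be a smooth solution of $-\Delta\opsi=F(\opsi)$, $\opsi|_{\p\Omega}=0$, such that $-\Delta-F'(\opsi)\ge0$ on $H^1_0$. The torsion function and the first Dirichlet eigenfunction are of this type.

Cabr\'e and Chanillo \cite{CC} proved that such a solution has exactly one critical point, a nondegenerate maximum. With Hopf's lemma, this gives $\na^\perp\opsi\in\cE$. By \eqref{Qsteady}, $Q_{\oB}(v)=\int|\na\phi|^2-F'(\opsi)\phi^2\ge0$. Equality with $\phi\ne0$ would make $\phi$ a principal eigenfunction, hence of one sign. This is impossible because $\int\phi=0$.
\end{exam}

\section{Shear flows in a 2D channel}
In this section $\Omega=\T\times(-1,1)$ and $\oB=\g(x_2)e_1$.

\begin{theo}\label{theo:shear}
Let $\g\in H^3((-1,1))$ and $c_0=\min_{[-1,1]}|\g|$.

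(i) If $c_0>0$, then the conclusions of Theorem \ref{theo:main} hold for every $\ld\in(0,c_0^2)$, and $B_\infty$ is a shear flow.

(ii) Let $c_0>0$, $m\ge8$, $\g\in H^{m+1}$ and $\ld\in(0,c_0^2)$. If $b_0=B_0-\oB$ is small enough in $H^m_\sigma$, then
\[
\|B(t)-B_\infty\|_{m-5}+\|u(t)\|_{m-4}\le Ce^{-\ld t}\|b_0\|_m.
\]

(iii) Let $c_0=0$ and $\g\in H^m$, $m\ge3$. There are smooth data arbitrarily close to $\oB$ in $H^m$ such that $\|B_2(t)\|_{L^1}$ is bounded below by a positive constant as long as the solution exists. These solutions do not relax to a shear flow, even in $L^1$.
\end{theo}

\begin{rema}
Part (ii) and \eqref{main:lin} give all the bounds of \cite[Theorem 2.3]{MN}, up to multiplicative constants, with no condition on the size of $\g'$. The decay rates there are $\frac58c_0^2$ for the field and $\frac{13}{40}c_0^2$ for the velocity. Both are replaced by any $\ld<c_0^2$.
\end{rema}

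\begin{proof}[Proof of Theorem \ref{theo:shear}]
(i) Clearly $\oB\in\cE$. Here $\phi=\g v_2$ and $\oj=-\g'$, so \eqref{Qsteady} gives
\[
Q_{\oB}(v)=\int_\Omega|\na\phi|^2+\frac{\g''}\g\phi^2=\int_\Omega\g^2|\na(\phi/\g)|^2.
\]
Hence $\oB$ is strictly stable.

To identify the rate, let $B\in C^\infty_\sigma$ with $d=\|B-\oB\|_{5/2}$ small, and consider the solution starting from $B$. The induction equation says that $D_t$ and $X$ commute. Thus $D_tu=X^2u+(\na^2p)u+\na\p_tp$, and \eqref{second} yields
\[
Q_B(u)=\|Xu\|_0^2-\int_\Omega u\cdot(\na^2p)u.
\]
We have $\Delta p=2\det\na B$, $\p_2p|_{\p\Omega}=0$ and $\det\na\oB=0$. So $\|\na^2p\|_{L^\infty}\le C\|\det\na B\|_{3/2}\le Cd$.

The orbits of $B$ are graphs over $\T$, with periods at most $2\pi/(c_0-Cd)$. Since $\|XB\|_{L^\infty}\le Cd$, we get $\|B-\Pi B\|_{L^\infty}\le Cd$, where $\Pi$ acts on each component. Next, $u\cdot B=X(\frac12|B|^2+p)$ and $u\cdot B^\perp=X\chi$ both have zero average on orbits. It follows that $|\Pi u|\le Cd\,\Pi|u|$, and so $\|\Pi u\|_0\le Cd\|u\|_0$. With \eqref{Wirt}, this gives
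\[
Q_B(u)\ge(c_0^2-Cd)\|u\|_0^2.
\]
A convex combination with Proposition \ref{prop:coercive} gives \eqref{coercive} for any prescribed $\ld<c_0^2$. The proof of Theorem \ref{theo:main} then applies with this $\ld$.

To see that the limit is a shear flow, we use an equation for the direction of the field, in the spirit of \cite{HN}. For $B=B_\infty$, the component $B_1$ does not vanish, and $\theta=B_2/B_1$ is zero on $\p\Omega$. Since $\dv B=0$,
\[
B_1^2\na\theta=B_1\na B_2-B_2\na B_1=-(XB)^\perp=\na^\perp p.
\]
Hence $\int B_1^2|\na\theta|^2=0$. So $B_2=0$, and then $\p_1B_1=0$.

(ii) Fix $\ld<\ld'<\ld''<c_0^2$ and apply (i) with the rate $\ld''$. Write $B_\infty=\g_\infty(x_2)e_1$. By \eqref{main:lin}, $\g_\infty$ is bounded in $H^{m-1}$, and $\g_\infty^2\ge\ld''$ if $b_0$ is small. Set
\[
f=B-B_\infty,\qquad v=\PP(\g_\infty\p_1f+f_2\g_\infty'e_1).
\]
Then $v$ has zero mean in $x_1$, $u-v=\PP\dv(f\otimes f)$, and
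\begin{equation}\label{feq}
\p_tf=[B_\infty,v]+N,\qquad N=[f,u]+[B_\infty,u-v].
\end{equation}
We write the brackets in divergence form and use \eqref{Moser}, interpolation and \eqref{main:lin}. For small $\kappa,\delta>0$ we get
\[
\|u-v\|_{m-2}+\|N\|_{m-3}\le C\|f\|_{1+\kappa}\|f\|_{m-1}\le Ce^{-(\ld''(1-\kappa/m)-2\delta)t}\|b_0\|_m^2\le Ce^{-\ld't}\|b_0\|_m^2.
\]
Since $[B_\infty,v]=\g_\infty\p_1v-v_2\g_\infty'e_1$, the terms with $\g_\infty'$ cancel in the equation for $v$. With $k=m-4$,
\[
\p_tv=\PP(\g_\infty^2\p_1^2v)+N',\qquad\|N'\|_k\le C\|N\|_{m-3}.
\]
Thus $\omega=\curl v$ solves $\p_t\omega=\g_\infty^2\p_1^2\omega-2\g_\infty\g_\infty'\p_1^2v_1+\curl N'$. Define
\[
E_0(v)=\sum_{a\le k}\|\p_1^av\|_0^2,\qquad E_l(v)=\sum_{a\le k-l}\|\p_1^a\p_2^{l-1}\curl v\|_0^2,\quad1\le l\le k.
\]
Because $\p_2v_2=-\p_1v_1$ and $\p_2v_1=\p_1v_2-\omega$, the sum $E_0+\dots+E_l$ controls all $\p_1^a\p_2^iv$ with $i\le l$ and $a+i\le k$. One integration by parts in $x_1$ and Young's inequality give
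\[
\frac12\ddt E_l(v)\le-\ld'E_l(\p_1v)+C\sum_{i<l}E_i(\p_1v)+C\|N'\|_k\|v\|_k.
\]
Let $E=\sum_l\kappa_1^lE_l$ with $\kappa_1>0$ small. Since $E(\p_1v)\ge E(v)$, we obtain $\frac12E'\le-\ld E+C\|N'\|_k\sqrt E$. Therefore $\|v(t)\|_{m-4}\le Ce^{-\ld t}\|b_0\|_m$, and the same holds for $u$. The bound for $f$ follows by integrating \eqref{feq} from $t$ to $\infty$.

(iii) Approximate $\g$ in $H^m$ by a smooth profile with a simple zero $y\in(-1,1)$, and let $\Psi(x_2)$ be its stream function. Let $\vartheta\in C_c^\infty((-1,1))$ equal $1$ near $y$, and take
\[
\psi_0=\Psi(x_2)+a\vartheta(x_2)\cos x_1,\qquad B_0=\na^\perp\psi_0,
\]
with $a>0$ small. One of the points $(0,y)$, $(\pi,y)$ is a strict local extremum of $\psi_0$. So there are a closed disk $D\subset\Omega$, an open set $O\subset D$ and $h>0$ such that $|\psi_0(x)-\psi_0(x')|\ge h$ for all $x\in O$ and $x'\in\p D$.

We have $\psi(t)\circ Z_t=\psi_0$. The topological disk $Z_t(D)$ contains no circle $\T\times\{x_2\}$. Hence every such circle which meets $Z_t(O)$ also meets $Z_t(\p D)$, and on it $\int_\T|\p_1\psi|\,dx_1\ge h$. The set of these $x_2$ has measure at least $|O|/2\pi$. Since $B_2=\p_1\psi$, we conclude that $\|B_2(t)\|_{L^1}\ge h|O|/2\pi$.
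\end{proof}

\section{Relaxation of 2.5D flows}
Let $(B,u)$ solve \eqref{MRE} in $\Omega$. The fields $(B,g)$ and $(u,Xg)$, independent of $x_3$, solve the MRE in $\Omega\times\R$ provided that
\begin{equation}\label{geq}
D_tg=X^2g,\qquad g|_{t=0}=g_0.
\end{equation}
For steady $B$, it was observed in \cite{MN} that \eqref{geq} is a heat equation on each closed field line. In bounded domains, that paper obtained exponential convergence in $H^s$ for some $s\in(0,1)$, for fields with bounded periods and suitable data. We combine their observation with Lemma \ref{lemm:G}. Let $X_0$, $\Phi_\tau$, $\Pi_0$ and $L$ be associated with $B_0$.

\begin{theo}\label{theo:25}
Let $m\ge3$. Let $B$ be a solution as in Theorem \ref{theo:main} (ii), or any steady state in $H^m_\sigma\cap\cE$. For every $g_0\in H^m(\Omega)$, \eqref{geq} has a unique solution $g\in L^\infty_{loc}([0,\infty);H^m)$. For every $s\in(2,m)$, as $t\to\infty$,
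\[
g(t)\to g_\infty:=(\Pi_0g_0)\circ Z_\infty^{-1}\ \text{ in }H^s,\qquad Xg(t)\to0\ \text{ in }H^{s-1},
\]
both exponentially fast. The limit $(B_\infty,g_\infty)$ is a steady Euler flow in $\Omega\times\R$.
\end{theo}

\begin{proof}
Uniqueness follows from $\frac12\ddt\|g\|_0^2=-\|Xg\|_0^2$. By \eqref{Cauchy}, $(Xf)\circ Z_t=X_0(f\circ Z_t)$. So \eqref{geq} is equivalent to $\p_th=X_0^2h$ for $h=g\circ Z_t$. The solution is
\[
h(t)=\frac1{\sqrt{4\pi t}}\int_\R e^{-\tau^2/4t}\,g_0\circ\Phi_\tau\,d\tau.
\]

We first bound $g$ in $H^m$. The two transport estimates below are justified by smoothing the fields and the data. Fix $\delta\in(0,1)$ and take $G$ from Lemma \ref{lemm:G} with $B_*=B_0$. The function $f=g_0\circ\Phi_\tau$ solves $\p_\tau f=X_0f$. By \eqref{Leibniz}, \eqref{skew}, \eqref{middle} and interpolation,
\[
\Big|\frac d{d\tau}\|\na^mf\|_G\Big|\le\frac\delta2\|\na^mf\|_G+C\|f\|_{m-1/2}\le\delta\|\na^mf\|_G+C\|g_0\|_0.
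\]
Hence $\|g_0\circ\Phi_\tau\|_m\le Ce^{\delta|\tau|}\|g_0\|_m$, and so $\|h(t)\|_m\le Ce^{\delta^2t}\|g_0\|_m$.

Next, if $D_tf=0$, then \eqref{Moser} gives
\[
\ddt\|f\|_m\le C\big(\|\na u\|_{L^\infty}\|f\|_m+\|u\|_m\|\na f\|_{L^\infty}\big).
\]
The maps $Z_t^{-1}$ are uniformly Lipschitz. So \eqref{boot} and \eqref{main:m} imply $\|f_0\circ Z_t^{-1}\|_m\le Ce^{\delta t}\|f_0\|_m$ for all $f_0\in H^m$. Therefore
\begin{equation}\label{ghigh}
\|g(t)\|_m\le C_\delta e^{2\delta t}\|g_0\|_m.
\end{equation}

On each orbit of $B_0$, $h$ solves the heat equation on a circle of length at most $L$. Averaging as in the proof of \eqref{Wirt}, we get $\|h(t)-\Pi_0g_0\|_0\le e^{-(2\pi/L)^2t}\|g_0\|_0$. By Lemma \ref{lemm:avg}, $\Pi_0g_0\in C^1(\overline\Omega)$. Hence, by \eqref{mid},
\[
\|g(t)-g_\infty\|_0\le\|h(t)-\Pi_0g_0\|_0+C\int_t^\infty\|u\|_{L^\infty}\le Ce^{-ct},
\]
with $c>0$ independent of $\delta$. Take $\delta$ small and interpolate with \eqref{ghigh} on unit time intervals. This gives exponential convergence in $H^s$.

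Finally, $(B_\infty\cdot\na g_\infty)\circ Z_\infty=X_0\Pi_0g_0=0$. Thus $(B_\infty,g_\infty)$ is steady, and
\[
Xg=X(g-g_\infty)+(B-B_\infty)\cdot\na g_\infty
\]
decays exponentially in the algebra $H^{s-1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ArnoldKhesin} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.
\bibitem{BFV} R. Beekie, S. Friedlander and V. Vicol, \emph{On Moffatt's magnetic relaxation equations}, Comm. Math. Phys. 390 (2022).
\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, \emph{An energy principle for hydromagnetic stability problems}, Proc. Roy. Soc. London A 244 (1958).
\bibitem{BB} J. P. Bourguignon and H. Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. 15 (1974).
\bibitem{Brenier} Y. Brenier, \emph{Topology-preserving diffusion of divergence-free vector fields and magnetic relaxation}, Comm. Math. Phys. 330 (2014).
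\bibitem{CC} X. Cabr\'e and S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. 4 (1998).
\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, \emph{Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field}, arXiv:2606.29160.
\bibitem{CS} A. Choffrut and V. \v Sver\'ak, \emph{Local structure of the set of steady-state solutions to the 2D incompressible Euler equations}, Geom. Funct. Anal. 22 (2012).
\bibitem{CL} G. Ciampa and R. Luc\`a, \emph{Magnetic relaxation for the MHD equations via the stable manifold method}, arXiv:2607.21328.
\bibitem{Elgindi} T. M. Elgindi, \emph{On the asymptotic stability of stationary solutions of the inviscid incompressible porous medium equation}, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{FGZ} H. Fang, P. Gui and Y. Zhou, \emph{Global stability and asymptotic behavior for incompressible ideal MHD equations with velocity damping term}, arXiv:2512.23263.
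\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{Mather} J. N. Mather, \emph{Characterization of Anosov diffeomorphisms}, Indag. Math. 30 (1968).
\bibitem{Moffatt85} H. K. Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1}, J. Fluid Mech. 159 (1985).
\bibitem{Moffatt86} H. K. Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 2}, J. Fluid Mech. 166 (1986).
\bibitem{Moffatt21} H. K. Moffatt, \emph{Some topological aspects of fluid dynamics}, J. Fluid Mech. 914 (2021).
\bibitem{MN} S. Mohammadkhani and H. Q. Nguyen, \emph{On Moffatt's magnetic relaxation for 2D and 2.5D flows}, arXiv:2511.15501.
\bibitem{Park} J. Park, \emph{Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure}, arXiv:2403.14187.
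\bibitem{Tan} J. Tan, \emph{Weak solutions of Moffatt's magnetic relaxation equations}, arXiv:2311.18407.
\bibitem{Temam} R. Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. 20 (1975).
\bibitem{Vishik} M. Vishik, \emph{Spectrum of small oscillations of an ideal fluid and Lyapunov exponents}, J. Math. Pures Appl. 75 (1996).
\end{thebibliography}

\end{document}
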